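# Coupled Analytic Maps with Non-Summable Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study lattices of analytic expanding circle maps whose coupling is small as an operator on $\ell^2$ but need not be absolutely summable. Under a bunching condition on the local map, we construct an invariant measure with space-time chaos. For finite systems we prove exponential mixing and a Poincaré inequality, with constants independent of the number of sites.

## 1. Introduction

A basic question about extended dynamical systems is how much interaction between chaotic units is compatible with a mixing statistical state. Coupled map lattices are the simplest setting in which it can be asked precisely.

The rigorous theory begins with Bunimovich and Sinai [BS], who treated a chain of weakly coupled maps. Bricmont and Kupiainen [BK1] considered analytic expanding circle maps on $\mathbb Z^d$ with exponentially decaying couplings. They obtained an invariant measure which has absolutely continuous marginals, mixes in space and time, and attracts Lebesgue measure. The local maps were later allowed to be $C^{1+\delta}$ [BK2] and, by Keller and Liverani [KL], piecewise expanding. For analytic maps, transfer operators in infinite volume were studied in [BDIJK, FR]. Rugh [Ru] then replaced exponential decay by the condition that the norms of the interactions have a small sum. The recent uniform estimates of [ETT] for $N$ globally coupled maps concern couplings of size $1/N$, whose sum is again small.

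As far as we know, all existing theorems of this kind require absolute summability. This excludes the dipolar interaction, slowly decaying oscillating interactions, and networks with couplings $\pm\varepsilon/\sqrt N$. In these examples the coupling matrix is bounded on $\ell^2$ only because of cancellations. For Ising models, a small operator norm is known to suffice for high temperature behaviour [BB, EKZ].

Here we prove that it also suffices for coupled maps. On $\mathbb Z^d$ we ask that the coupling have a bounded Fourier transform. This admits kernels of size $|j|^{-a}$ for every $a>d/2$, whereas summability requires $a>d$, and the exponent $d/2$ cannot be lowered. For finite systems the coupling matrix is arbitrary apart from its norm, and the observables may depend on all sites.

The proof follows an infinitesimal perturbation of the measure, represented by a vector field, in a Hilbert space of analytic functions. It borrows four ideas. Expansion restores lost analyticity, as in [BK1]. A perturbation is split into pieces, each damped by the mixing at one site, as in [KL]. The iterates are controlled by a non-stationary linearization, see [GK]. Finally, divergences are estimated by the flat version of the identity behind the Skorokhod integral, see [Nu]. The new point is that the last two together bound integration by parts at time $n$ uniformly in $n$ and in the dimension.

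The linearization requires a bunching condition on the local map, which is not needed for summable couplings. Whether it can be removed remains open.

## 2. Results

Let $S^1=\mathbb R/\mathbb Z$ and $M=(S^1)^{\mathbb Z^d}$. We write $m$ for the product of Lebesgue measures and $\sigma_j$, $j\in\mathbb Z^d$, for the shifts. Let $f$ be a circle map, identified with a lift satisfying $f(x+1)=f(x)+k$. The dynamics is $T=\Phi\circ\mathcal F$, where $\mathcal F(x)_i=f(x_i)$ and
$$\Phi(x)_i=x_i+\varepsilon\sum_j g_{i-j}(x_i,x_j)+\varepsilon\sum_jJ_{i-j}\,g(x_j)\pmod 1.\tag{1}$$
All functions and coefficients here are real. Our assumptions are as follows.

**A.** $f$ is real analytic, $\inf f'>1$ and $\sup f'<(\inf f')^2$.

**B.** $g$ and the $g_j$ are periodic, bounded and holomorphic in a fixed strip around the real axis in each variable, with $\sum_j\sup|g_j|<\infty$ there.

**C.** The $J_j$ are the Fourier coefficients of a bounded function $\hat J$ on the $d$-torus. With $J^L_j=J_j\prod_{a=1}^d(1-|j_a|/L)_+$, the Fejér sums $\sum_jJ_j^L$ converge as $L\to\infty$.

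Condition C holds in particular if $\hat J$ is continuous. To define the last sum in (1), fix $L_1<L_2<\dots$ with $\sum_p\|J-J^{L_p}\|_{\ell^2}<\infty$. Take the limit of the sums with $J^{L_p}$ in place of $J$, or zero where there is no limit. Then $T$ is a Borel map commuting with the shifts.

A *local* function is a smooth function of finitely many coordinates. We put $|\nabla F|^2=\sum_i|\partial_iF|^2$ and $|||F|||=\sum_i\sup|\partial_iF|$.

**Theorem 1.** *Assume A, B, C. There are $\varepsilon_0>0$, $C<\infty$ and $\theta<1$, depending on $J$ only through $\sup|\hat J|$, such that for $0\le\varepsilon<\varepsilon_0$ there is a probability measure $\mu$ on $M$ with the following properties.*

*1. $\mu$ is invariant under $T$ and the shifts, and its finite dimensional marginals are absolutely continuous. The limits defining $T$ exist almost surely for $\mu$ and for every $T^nm$.*

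*2. For all local $F,G$ and $n\ge0$,*
$$|\mathrm{Cov}_\mu(F\circ T^n,G)|\le C\theta^n\|\nabla F\|_{L^2(\mu)}\|\nabla G\|_{L^2(\mu)},\tag{2}$$
$$\Big(\sum_{j}\mathrm{Cov}_\mu(F\circ\sigma_j\circ T^n,G)^2\Big)^{1/2}\le C\theta^n\,|||F|||\;|||G|||.\tag{3}$$
*In particular, the space-time action is mixing.*

*3. For all local $F$, $\ |\int F\circ T^n\,dm-\int F\,d\mu|\le C\theta^n|||F|||$.*

This will follow from a theorem on finite systems which involves no geometry. Let $\Lambda$ be a set of $N$ sites and $M_\Lambda=(S^1)^\Lambda$. For a tensor $A$ with indices in $\Lambda$, let $|A|$ be the Euclidean norm of its entries. If $A$ has at least two indices, each splitting of them into two non-empty groups turns $A$ into a matrix. Let $\|A\|$ be the largest $\ell^2$ operator norm of these matrices.

We consider maps
$$T(x)_i=f(x_i)+u_i(x),\qquad \|D^lu(x)\|\le\varepsilon\,l!\,R^{-l}\quad(l\ge1),\tag{4}$$
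with $u:M_\Lambda\to\mathbb R^\Lambda$ real analytic. No bound on $u$ itself is assumed. The basic example is $u_i=\sum_jJ_{ij}g(x_j)$, for which (4) holds with $\varepsilon$ proportional to the operator norm of the matrix $J$ (Appendix 1).

**Theorem 2.** *Assume A and (4). There are $\varepsilon_0>0$, $C<\infty$ and $\theta<1$, depending only on $f$ and $R$, such that the following holds for $\varepsilon<\varepsilon_0$. The measures $\nu_n=T^nm$ converge to the absolutely continuous invariant measure $\mu$. For $\nu\in\{\mu,\nu_0,\nu_1,\dots\}$, smooth $F,G$, $a\in\mathbb R^\Lambda$ and $n\geq 0$,*
$$\Big|\int a\cdot\nabla F\,d\nu\Big|\le C|a|\,\|F\|_{L^2(\nu)},\tag{5}$$
$$|\mathrm{Cov}_\nu(F\circ T^n,G)|\le C\theta^n\|\nabla F\|_{L^2(T^n\nu)}\|\nabla G\|_{L^2(\nu)},\tag{6}$$
$$\Big|\int F\,d\nu_n-\int F\,d\mu\Big|\le C\theta^n\sqrt N\,\sup|\nabla F|.\tag{7}$$

**Remark 1.** For $n=0$ and $F=G$, (6) is a dimension-free Poincaré inequality. By (7), equilibrium is reached in $O(\log N)$ steps in the Wasserstein distance. The theorem applies, for example, when $J$ is a small multiple of any orthogonal matrix. For a normalized Hadamard matrix the absolute row sums equal $\sqrt N$.

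**Remark 2.** The following non-summable kernels, with $J_0=0$, satisfy C.

- $J_j=1/j$ in $d=1$.
- The dipolar kernel $(|j|^2-dj_1^2)/|j|^{d+2}$ in $d\ge2$, see [CZ]. Here and in the previous example the Fejér sums vanish by symmetry.
- $J_j=\pm|j|^{-a}$ with $a>d/2$, for almost every choice of independent signs, since $\hat J$ is then continuous [Ka].

If $J\notin\ell^2$ and $g$ is not constant, the series in (1) diverges $m$-almost surely, even after centering, by Kolmogorov's three series theorem. So the exponent $d/2$ is optimal.

**Remark 3.** Condition A holds for all analytic maps in a $C^1$ neighbourhood of $x\mapsto kx$, $k\ge2$. In infinite volume, $\mu$ is singled out by property 3, and it is also the limit of the invariant measures of finite tori. Absolute continuity of the marginals does not characterize it, even for short range couplings [JJ].

## 3. Integration by parts at time $n$

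Until Section 6 we work on $M_\Lambda$. Integrals are with respect to Lebesgue measure $dx$, and $C$ denotes constants depending only on $f$ and $R$. Shrinking $R$, we assume that $f(x)-kx$ is bounded and holomorphic for $|\mathrm{Im}\,x|<2R$.

For an analytic germ $\varphi$ at $0\in\mathbb R^\Lambda$ with scalar or tensor values, and a germ $A$ with matrix values, put
$$[\varphi]_r=\sum_{l\ge0}\frac{r^l}{l!}|D^l\varphi(0)|,\qquad[\![A]\!]_r=\sum_{l\ge0}\frac{r^l}{l!}\|D^lA(0)\|.$$
We also use $[\![K]\!]_r$ for germs with values in $\mathbb R^\Lambda$, omitting the term $l=0$. For a function $c$ on all of $\mathbb R^\Lambda$, these symbols denote the supremum over the germs $c(y+\cdot)$. We show in Appendix 1 that, with $K(0)=0$,
$$\begin{gathered}[\varphi\otimes\chi]_r\le[\varphi]_r[\chi]_r,\qquad[A\varphi]_r\le[\![A]\!]_r[\varphi]_r,\qquad[\![AB]\!]_r\le[\![A]\!]_r[\![B]\!]_r,\\ [\varphi\circ K]_r\le[\varphi]_{[\![K]\!]_r},\qquad[\![A\circ K]\!]_r\le[\![A]\!]_{[\![K]\!]_r},\qquad[\nabla\varphi]_r\le r^{-1}[\varphi]_{2r}.\end{gathered}\tag{8}$$

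It is useful to let the maps depend on time. Let $T_1,T_2,\dots$ be of the form (4), where in $T_n$ the local map $f_n$ is a convex combination of $f$ and $x\mapsto kx$. We write $T^n=T_n\circ\dots\circ T_1$ and $\nu_n=T^nm$.

By A we can fix $1<\lambda<\inf f'$ and $\sup f'<\lambda_+<\lambda^2$. For small $\varepsilon$,
$$\|DT_n\|\le\lambda_+,\qquad\|(DT_n)^{-1}\|\le\lambda^{-1}.\tag{9}$$
So $T_n$ lifts to a diffeomorphism of $\mathbb R^\Lambda$ with $T_n(x+a)=T_n(x)+ka$ for $a\in\mathbb Z^\Lambda$. At every point $x$,
$$T_n(x+w)-T_n(x)=DT_n(x)w+Q(w),\qquad[\![Q]\!]_s\le C_0s^2\quad(s\le R/2).\tag{10}$$

Let $A_n=DT^n(x)$ and
$$K_{n,x}(z)=T^n(x+A_n^{-1}z)-T^n(x).$$
The next proposition is the only place where bunching is used.

**Proposition 1.** *There is $0<r_1<\min(1,R)$ such that, for all $n$ and $x$,*
$$[\![K_{n,x}]\!]_s\le2s\quad(s\le2r_1),\qquad[\![(DK_{n,x})^{-1}]\!]_{2r_1}\le2.$$

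**Proof.** With $B=DT_{n+1}(T^nx)$ we have $K_0=\mathrm{id}$ and
$$K_{n+1}(z)=BK_n(B^{-1}z)+Q(K_n(B^{-1}z)).$$
Let $C_1=4C_0/(1-\lambda_+\lambda^{-2})$. Suppose that $[\![K_n-\mathrm{id}]\!]_s\le C_1s^2$ for all $s\le\min(1/C_1,R/4)$. For such $s$, (8)–(10) give
$$[\![K_{n+1}-\mathrm{id}]\!]_s\le\lambda_+C_1(s/\lambda)^2+C_0(2s)^2=C_1s^2.$$
Hence this bound holds for all $n$. It implies $[\![DK_n-I]\!]_s\le4C_1s$ for small $s$, and a Neumann series finishes the proof. ∎

For a smooth function $\varphi$ on $M_\Lambda$ we define
$$\varphi^{(l)}(x)=D_z^l\,\varphi(x+A_n^{-1}z)\big|_{z=0},\qquad\|\varphi\|_{n,r}^2=\sum_{l\ge0}\Big(\frac{r^l}{l!}\Big)^2\int|\varphi^{(l)}|^2dx.$$
For a function with several components we add the squared norms of the components. By (9), the radius of analyticity grows with time:
$$\|\varphi\|_{n+1,\lambda r}\le\|\varphi\|_{n,r}.\tag{11}$$

If $c$ is a function on $\mathbb R^\Lambda$ such that $c\circ T^n$ is periodic, then
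$$\|(c\circ T^n)\otimes\varphi\|_{n,r}\le2[c]_{4r}\|\varphi\|_{n,r}\qquad(r\le r_1).\tag{12}$$
Indeed, the relevant germ of $c\circ T^n$ is $c(T^nx+K_{n,x}(z))$. Its $l$-th Taylor coefficient is at most $(2r)^{-l}[c]_{4r}$ by Proposition 1, so (12) follows from Leibniz' rule and Young's inequality in $l$. For a matrix $c$ acting on a vector $\varphi$, the same bound holds with $[\![c]\!]_{4r}$.

Let $X_{n,j}=A_n^{-1}e_j$ be the coordinate vector fields of time $n$, and $\nabla_n\varphi=(X_{n,j}\varphi)_j$. Thus $\nabla_n(F\circ T^n)=(\nabla F)\circ T^n$. The adjoint of $\nabla_n$ is
$$\delta_nU=-\mathrm{div}\Big(\sum_jU_jX_{n,j}\Big).$$

**Proposition 2.** *For $0<r'<r\le r_1$ and all $n$,*
$$\|\delta_nU\|_{n,r'}\le\frac C{r-r'}\|U\|_{n,r}.$$

**Proof.** We drop $n$ from the notation. Let $W=\sum_jU_jX_j$. For $\alpha\in\Lambda^l$ define the vector field
$$Y_\alpha=D^lW[X_{\alpha_1},\dots,X_{\alpha_l}]=\sum_bW^{(l)}_{b;\alpha}X_b.$$
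The tensors $W^{(l)}$ are the derivatives at $z=0$ of
$$A(x)W(x+A^{-1}z)=DK(z)^{-1}U(x+A^{-1}z).$$
As in (12), Proposition 1 gives
$$\sum_l(r^l/l!)^2\|W^{(l)}\|_2^2\le16\|U\|_{n,r}^2.\tag{13}$$

Write $DX_a[X_b]=\sum_c\Gamma_{c;ab}X_c$. The tensor $\Gamma$ is the derivative of $(DK)^{-1}$ at $0$, so $\|\Gamma\|\le\gamma:=1/r_1$. In the frame $(X_b)$, the matrix of $DY_\alpha$ is $W^{(l+1)}_{b;\alpha b'}+(E_\alpha)_{bb'}$, where
$$(E_\alpha)_{bb'}=\sum_{i=1}^l\sum_cW^{(l)}_{b;\alpha_1\dots c\dots\alpha_l}\,\Gamma_{c;\alpha_ib'}$$
and $c$ stands in position $i$. In $E$, one of the three indices of $\Gamma$ is contracted with $W^{(l)}$. In $(\mathrm{tr}E_\alpha)_\alpha$, two are. Both tensors therefore have Euclidean norm at most $l\gamma|W^{(l)}|$. Taking traces gives
$$(\mathrm{div}\,W)^{(l)}_\alpha=\mathrm{div}\,Y_\alpha-\mathrm{tr}E_\alpha.\tag{14}$$

For any vector field $Y$ on the torus, two integrations by parts give
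$$\int(\mathrm{div}\,Y)^2=\int\mathrm{tr}(DY\,DY)\le\int|A\,DY\,A^{-1}|^2,$$
where we used the invariance of the trace under conjugation. Applying this to $Y_\alpha$ and summing over $\alpha$, we obtain
$$\|(\mathrm{div}\,W)^{(l)}\|_2\le\|W^{(l+1)}\|_2+2l\gamma\|W^{(l)}\|_2.$$
The claim follows from (13) and $(l+1)(r'/r)^l\le r/(r-r')$. ∎

**Remark.** Since squared norms add over components, $U$ may carry further indices. Applying the proposition $l$ times with equal losses of radius, we get for a tensor $U$ of order $l$
$$\|\delta_n^lU\|_{n,r/2}\le l!\,(C/r)^l\|U\|_{n,r}.\tag{15}$$
The same bound holds for the powers of $\delta_{n,j}$, defined on scalars by $\delta_{n,j}w=\delta_n(we_j)$.

## 4. Damping of perturbations

An infinitesimal displacement $v$ of the configuration at time $n$ changes the mean of a later observable $\varphi$ by $\int v\cdot\nabla_n\varphi$. The dynamics stretches $v$. We show that, because observables are periodic, the stretched displacement can be replaced by a smaller one with the same effect.

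**Proposition 3.** *There are $r>0$, $p\in\mathbb N$ and $\varepsilon_0>0$ such that the following holds for $\varepsilon<\varepsilon_0$. For every $n$ and $v:M_\Lambda\to\mathbb R^\Lambda$ with $\|v\|_{n,r}<\infty$, there is $v'$ with $\|v'\|_{n+p,r}\le\frac12\|v\|_{n,r}$ and*
$$\int v\cdot\nabla_n(F\circ T^{n+p})=\int v'\cdot\nabla_{n+p}(F\circ T^{n+p})$$
*for all smooth $F$ on $M_\Lambda$.*

**Proof.** We choose first $r$, then $p$, then $\varepsilon_0$. Constants $C_p$ may depend on $p$, while constants $C$ may not. Put
$$S=T_{n+p}\circ\dots\circ T_{n+1},\qquad\psi=S^{-1},\qquad B=(D\psi)^{-1},\qquad q_j=\partial_j\psi_j.$$
Inside integrals over $x$, the letter $y$ stands for $T^{n+p}x$.

Fix a site $j$. Let $\beta(s)=s(1-s)/2$ and $\Delta(y,t)=\psi_j(y+te_j)-\psi_j(y)$. For $0\le t\le1$ define
$$c(y,t)=\sum_{i=0}^{k^p-1}\big(\beta(\Delta(y,t+i))-\beta(\Delta(y,i))\big),\qquad a(y)=\Delta(y,-t),$$
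$$\Theta(y)=1+B(y)e_j\cdot\nabla a(y),\qquad\zeta(y)=S\big(\psi(y)+a(y)e_j\big)-y+te_j.$$
These functions of $y$ are periodic under $k^p\mathbb Z^\Lambda$. The following estimates are proved in Appendix 2 by comparison with a single site.

**Lemma 1.** *There are $s_1>0$ and $\theta_1<1$, independent of $p$, with the following properties, all norms being taken at radius $s_1$. For every $p$, $[\![B]\!]\le C^p$. If $\varepsilon$ is small depending on $p$, then $q_j>0$, and uniformly in $j$ and $t$:*

*a) $[\![B-\mathrm{diag}(D_i)]\!]\le C_p\varepsilon$ and $[D_j-1/q_j]\le C_p\varepsilon$, for suitable scalar functions $D_i$;*

*b) $[a]\le C\lambda^{-p}+C_p\varepsilon$, $\ [\Theta]\le C+C_p\varepsilon$ and $[\zeta]\le C_p\varepsilon$;*

*c) $[c(\cdot,t)]\le C\theta_1^p+C_p\varepsilon$.*

Set $r=\min(r_1/4,s_1/16)$. We next show that one site can be moved around the circle at bounded cost.

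**Lemma 2.** *Let $p$ be large and $\varepsilon$ small depending on $p$. For $0\le t\le1$ and a scalar $w$ with $\|w\|_{n,r/2}<\infty$, define $\hat w$ by*
$$\int w\,H(y+te_j)\,dx=\int\hat w\,H(y)\,dx$$
*for all continuous $k^{n+p}\mathbb Z^\Lambda$-periodic $H$. Then $\|\hat w\|_{n+p,2r}\le C\|w\|_{n,r/2}$.*

**Proof.** Use $\xi=T^nx\in\mathbb R^\Lambda/k^n\mathbb Z^\Lambda$ as coordinate and write $dx=\rho(\xi)d\xi$. Then $y=S\xi$ and $\rho\,\delta_{n,j}w=-\partial_j(\rho w)$. Substitute $\xi+a(S\xi)e_j$ for $\xi$. On each circle parallel to $e_j$, this map has degree one and derivative $\Theta$. Hence
$$\int w\,H(y+te_j)\,dx=\int\tilde w\,H(y+\zeta(y))\,dx,$$
where
$$\tilde w=\Theta\,\frac{(\rho w)(\xi+ae_j)}{\rho(\xi)}=\Theta\sum_{l\ge0}\frac{(-a)^l}{l!}\,\delta_{n,j}^lw.$$

To justify the expansion, note that $\|\delta^l_{n,j}w\|_{n,r/4}\le l!\,C^l\|w\|_{n,r/2}$ by (15). So on almost every circle $\rho w$ is analytic with radius at least $1/(2C)$, which exceeds $\sup|a|$ by Lemma 1b. If $\lambda^p\ge16$, (11) gives the same bound on $\delta^l_{n,j}w$ in the norm $\|\cdot\|_{n+p,4r}$. By (12) and Lemma 1b the series converges geometrically in that norm, and
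$$\|\tilde w\|_{n+p,4r}\le C\|w\|_{n,r/2}.$$

Now take $H$ to be a trigonometric polynomial, expand $H(y+\zeta)$ in powers of $\zeta$, and integrate by parts. This gives
$$\hat w=\sum_{l\ge0}\frac1{l!}\,\delta_{n+p}^l\big(\zeta^{\otimes l}\,\tilde w\big).$$
By (12) and (15), the $l$-th term has $\|\cdot\|_{n+p,2r}$ norm at most $(C_p\varepsilon)^l\|\tilde w\|_{n+p,4r}$. ∎

We return to the proposition. On functions of $y$ consider the vector fields
$$X=Be_j\cdot\nabla,\qquad Z=q_j^{-1}\partial_j.$$
The first is $X_{n,j}$ written in the coordinate $y$. By Lemma 1a, their coefficients have $[\cdot]_{s_1}$ norms at most $C_p$ and differ by at most $C_p\varepsilon$.

Let $G=\partial_jF$ and
$$P(y)=\int_0^{k^p}\beta(\Delta(y,t))\,G(y+te_j)\,dt=\int_0^1c(y,t)\,G(y+te_j)\,dt.\tag{16}$$
The second equality holds because $t\mapsto G(y+te_j)$ has period one and mean zero.

On a line parallel to $e_j$, take $s=\psi_j(y)$ as coordinate. Then $Z=d/ds$, and $F$ becomes a function $\tilde F(s)$ of period one. Moreover $P=\int_0^1\beta(s')\tilde F'(s+s')\,ds'$. Integrating by parts twice gives $ZP=\tilde F-\int_0^1\tilde F$, so $Z^2P=ZF$. Therefore
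$$\int v_j\,XF=\int v_j\,(X-Z)F+\int v_j\,(Z^2-X^2)P+\int(\delta_{n,j}^2v_j)\,P.\tag{17}$$
We treat the three terms in turn.

Summed over $j$, the first term equals $\int v^\circ\cdot\nabla F(y)$ with $v^\circ=(B-\mathrm{diag}(1/q_j))v$. Apply (12) to the matrix $B-\mathrm{diag}(D_j)$, and componentwise to $D_j-1/q_j$. With (11) this gives $\|v^\circ\|_{n+p,r}\le C_p\varepsilon\|v\|_{n,r}$.

For the second term, write $Z^2-X^2=Z(Z-X)+(Z-X)X$. By (8) and (16),
$$(Z^2-X^2)P=\sum_{l=0}^2\int_0^1c_l(y,t)\cdot\nabla^lG(y+te_j)\,dt,\qquad[c_l(\cdot,t)]_{s_1/2}\le C_p\varepsilon.$$
Apply Lemma 2 with $w=v_j$ and $H(y)=c_l(y-te_j,t)\cdot\nabla^lG(y)$. Then integrate by parts $l$ times, using (12) and (15), and integrate over $t$. The second term takes the form $\int v_j^\ast\,G(y)$, with $\|v_j^\ast\|_{n+p,r}\le C_p\varepsilon\|v_j\|_{n,r}$.

For the third term, apply Lemma 2 with $w=\delta_{n,j}^2v_j$ and $H(y)=c(y-te_j,t)G(y)$. By (15) and Lemma 1c, it takes the form $\int v_j^{\ast\ast}\,G(y)$, with $\|v_j^{\ast\ast}\|_{n+p,r}\le(C\theta_1^p+C_p\varepsilon)\|v_j\|_{n,r}$.

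Since $G=\partial_jF$, the vector $v'=v^\circ+v^\ast+v^{\ast\ast}$ satisfies the required identity. Summing squares over $j$,
$$\|v'\|_{n+p,r}\le(C\theta_1^p+C_p\varepsilon)\|v\|_{n,r}.$$
Take $p$ large and then $\varepsilon_0$ small. ∎

From now on $r$, $p$ and $\varepsilon_0$ are fixed, and $\theta_2=2^{-1/p}$.

**Proposition 4.** *For $0<r'\le r$ and $0\le s\le n$,*
$$\Big|\int v\cdot\nabla_s(F\circ T^n)\Big|\le C(r')\,\theta_2^{\,n-s}\,\|v\|_{s,r'}\,\|\nabla F\|_{L^2(\nu_n)}.$$

**Proof.** Choose $q$ with $\lambda^qr'\ge r$. We have $v\cdot\nabla_s\varphi=Bv\cdot\nabla_{s+q}\varphi$, where $B$ is the derivative of the $q$ intervening maps. By (11), (12) and the first assertion of Lemma 1, $\|Bv\|_{s+q,r}\le2C^q\|v\|_{s,r'}$. Now apply Proposition 3 as often as possible. For the remaining steps, or if $n-s<q$, use (9) and the Schwarz inequality. ∎

## 5. Decay of correlations: Proof of Theorem 2

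To pass from displacements to arbitrary observables, we decompose an observable into scales. Let $H_s=\delta_s\nabla_s$. This is a non-negative elliptic operator on $L^2(M_\Lambda,dx)$, with discrete spectrum and smooth eigenfunctions. By (9), as quadratic forms,
$$\lambda_+^{-2}H_s\le H_{s+1}\le\lambda^{-2}H_s.\tag{18}$$
We first show that its low modes are analytic, uniformly in $s$ and $N$.

**Proposition 5.** *For every $E>0$ there is $r'>0$, independent of $s$ and $N$, such that every $\chi$ in the spectral subspace $\{H_s\le E\}$ satisfies $\|\nabla_s\chi\|_{s,r'}\le C\|\nabla_s\chi\|_2$.*

**Proof.** For $l\ge1$ let $\mathcal N_l$ be the supremum of $\|\chi^{(l)}\|_2$ over all $\chi$ in this subspace with $\|\nabla_s\chi\|_2\le1$. It is finite, and $\mathcal N_1\le1$. Fix such a $\chi$ and use the notation of the proof of Proposition 2 with $U=\nabla_s\chi$.

The germs of $U$ and $W$ are obtained by applying $(DK)^{-T}$ and $(DK)^{-1}(DK)^{-T}$, respectively, to $\nabla_z\,\chi(x+A^{-1}z)$. Since $DK(0)=I$, Proposition 1 gives
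$$\|W^{(l)}-\chi^{(l+1)}\|_2\le e_l:=4\sum_{i=1}^l\frac{l!}{(l-i)!}\,\gamma^i\,\mathcal N_{l+1-i}.$$

We have $H_s\chi=-\mathrm{div}\,W$. Also, the tensor $X_b\chi^{(l)}_\alpha$ differs from $\chi^{(l+1)}_{\alpha b}$ by $l$ contractions of $\Gamma$ with $\chi^{(l)}$. Multiplying (14) by $\chi_\alpha^{(l)}$ and integrating by parts therefore gives
$$\Big|\int\chi^{(l)}\cdot(H_s\chi)^{(l)}-\int W^{(l)}\cdot\chi^{(l+1)}\Big|\le2l\gamma\,\|\chi^{(l)}\|_2\|W^{(l)}\|_2.$$
The function $H_s\chi$ lies in the same subspace and $\|\nabla_sH_s\chi\|_2\le E$. Hence
$$\mathcal N_{l+1}^2\le E\,\mathcal N_l^2+e_l\,\mathcal N_{l+1}+2l\gamma\,\mathcal N_l(\mathcal N_{l+1}+e_l).$$

Since $\mathcal N_l\le l\gamma\mathcal N_l\le e_l$, this implies $\mathcal N_{l+1}\le C(E)e_l$. The numbers $n_l=\mathcal N_{l+1}/l!$ thus satisfy $n_0\le1$ and $n_l\le4C(E)\sum_{i=1}^l\gamma^in_{l-i}$. By induction $n_l\le C'(E)^l$. Take $r'=\min(r,1/(2C'(E)))$ and estimate the factor $(DK)^{-T}$ as in (13). ∎

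**Proposition 6.** *There is $\kappa<1$ such that $\varphi=F\circ T^n-\int F\,d\nu_n$ satisfies, for $0\le s\le n$,*
$$\langle\varphi,(1+H_s)^{-1}\varphi\rangle\le C\kappa^{n-s}\|\nabla F\|^2_{L^2(\nu_n)},\qquad\|\varphi\|_2^2\le C\|\nabla F\|^2_{L^2(\nu_n)}.$$

**Proof.** Normalize $\langle\varphi,H_n\varphi\rangle=\|\nabla F\|^2_{L^2(\nu_n)}=1$. For all $s\ge0$ put
$$a_s=\langle\varphi,(1+H_s)^{-1}\varphi\rangle,\qquad b_s=\langle\varphi,H_s(1+H_s)^{-2}\varphi\rangle.$$
The operator $H_0$ is the flat Laplacian and $\varphi$ has mean zero, so $a_0\le2b_0$. Inversion reverses operator inequalities, and for $E\ge0$
$$(1+\lambda_+^{-2}E)^{-1}-(1+E)^{-1}\le\lambda_+^2E(1+E)^{-2}.$$
So (18) gives $a_{s+1}\le a_s+\lambda_+^2b_s$, whence
$$a_s\le C\sum_{t=0}^sb_t.\tag{19}$$

Let $t\le n$, and let $L$ be an integer to be chosen. We split $b_t$ at the spectral value $\lambda^{2L}$. Let $\chi$ be the projection of $\varphi$ on $\{H_t\le\lambda^{2L}\}$. By Propositions 4 and 5,
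$$\|\nabla_t\chi\|_2^2=\int\nabla_t\chi\cdot\nabla_t\varphi\le C_L\theta_2^{\,n-t}\|\nabla_t\chi\|_2.$$
The lower part of $b_t$ is at most $\|\nabla_t\chi\|_2^2$, hence at most $C_L^2\theta_2^{2(n-t)}$.

For $\lambda^{2q}<E\le\lambda^{2q+2}$ we have $E(1+E)^{-2}\le C\lambda^{-2q}(1+\lambda^{-2q}E)^{-1}$. By (18), $(1+\lambda^{-2q}H_t)^{-1}\le(1+H_{t+q})^{-1}$. Thus
$$b_t\le C_L^2\theta_2^{2(n-t)}+C\sum_{q\ge L}\lambda^{-2q}a_{t+q}.\tag{20}$$

Fix $\max(\theta_2^2,\lambda^{-2})<\kappa<1$. Let $\alpha=\sup_{s\ge0}\kappa^{s-n}a_s$, which is finite since $a_s\le\|\varphi\|_2^2$. For $s\le n$, (19) and (20) give
$$\kappa^{s-n}a_s\le C\,C_L^2+C\alpha\sum_{q\ge L}(\kappa\lambda^2)^{-q}\le C\,C_L^2+\alpha/2,$$
if $L$ is a large enough constant. For $s>n$, the inequality $1\le(1+E)^{-1}+E$ gives
$$\kappa^{s-n}a_s\le\|\varphi\|_2^2\le a_n+1.$$
Hence $\alpha\le C+\alpha/2$, and both claims follow. ∎

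**Proof of Theorem 2.** Take all $T_n$ equal to $T$, and first let $\nu=\nu_s$. Proposition 2 applied to a constant vector gives $\|\delta_sa\|_2\le C|a|$, which is (5).

For (6), let $\varphi$ and $\chi$ be $F\circ T^{s+n}$ and $G\circ T^s$ with their means subtracted. Then
$$\langle\varphi,\chi\rangle^2\le\langle\varphi,(1+H_s)^{-1}\varphi\rangle\,\big(\|\chi\|_2^2+\|\nabla G\|^2_{L^2(\nu_s)}\big),$$
and Proposition 6 gives (6) with $\theta=\sqrt\kappa$.

For (7), choose the lift with $u(0)\in[0,1)^\Lambda$ and let $v(x)=T(x)-kx$. Then $|v|\le C\sqrt N$ and $|D^lv|\le\sqrt N\|D^lv\|$, so $\|v\|_{0,r}\le C\sqrt N$. Consider the sequence
$$T_1(x)=kx+\tau v(x),\qquad T_2=T_3=\dots=T,\qquad0\le\tau\le1.$$
At time $n+1$ it sends $m$ to $\nu_n$ if $\tau=0$, and to $\nu_{n+1}$ if $\tau=1$. The $\tau$-derivative of the mean of $F$ at that time is $\int v\cdot\nabla_1(F\circ T_{n+1}\circ\dots\circ T_1)$. By (11) and Proposition 4,
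$$\Big|\int F\,d\nu_{n+1}-\int F\,d\nu_n\Big|\le C\theta^n\sqrt N\sup|\nabla F|.$$

So $\nu_n$ converges weakly to an invariant measure $\mu$ satisfying (7). The bounds (5) and (6) pass to the limit. By (5), the distributional derivatives of $\mu$ are finite measures, so $\mu$ has a density of bounded variation. A smooth expanding map of a torus has only one absolutely continuous invariant probability measure [KS]. ∎

## 6. The infinite lattice: Proof of Theorem 1

Let $T^{(L)}$ be the finite range map obtained from (1) by replacing $J$ with $J^L$ and dropping the $g_j$ with $|j|_\infty>L$. Restrict it to configurations of period $2L+1$ in each direction. This is a finite system on a discrete torus $\Lambda$.

Its matrix $(J^L_{i-j})$ is circulant, and the eigenvalues are values of a Fejér mean of $\hat J$. So its norm is at most $\sup|\hat J|$. By Appendix 1, applied to $g\circ f$ and $g_j\circ(f\times f)$, Theorem 2 holds for small $\varepsilon$ uniformly in $L$. Let $\mu_L$ be the resulting invariant measure. It is shift invariant, being the limit of the images of Lebesgue measure.

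Let $\mathbb P_L$ be the law on $M^{\mathbb N}$ of the orbit $(x(t))_{t\ge0}$ of this system, started either from Lebesgue measure or from $\mu_L$. Let $\mathbb P$ be a weak limit point. Since $T$ need not be continuous, we must check that $\mathbb P$ is carried by orbits of $T$.

Fix $i$ and $t$, and put $Y^K=\sum_jJ^K_{i-j}\,g(f(x_j(t)))$. For $K,K'\le L$, we bound the variance of $Y^K-Y^{K'}$ by (6) with $n=0$, and its mean by shift invariance:
$$\|Y^K-Y^{K'}\|_{L^2(\mathbb P_L)}\le C\|J^K-J^{K'}\|_{\ell^2}+C\Big|\sum_j(J_j^K-J_j^{K'})\Big|.\tag{21}$$
The bounds on the variance and the mean pass to $\mathbb P$. By C, $Y^K$ therefore converges in $L^2(\mathbb P)$. Along the sequence $L_p$ it converges almost surely, because the means converge and the centered increments have summable norms.

The distance on $S^1$ between $x_i(t+1)$ and $T^{(K)}(x(t))_i$ is a continuous function on $M^{\mathbb N}$. By B and (21) with $K'=L$, its $L^2(\mathbb P_L)$ norm tends to zero as $K\to\infty$, uniformly in $L\ge K$. The same then holds under $\mathbb P$. Hence $x(t+1)=T(x(t))$ almost surely.

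It follows that, for each $n$, the law at time $n$ of the finite system started from Lebesgue measure converges to $T^nm$. It also follows that every limit point $\mu$ of $\mu_L$ is invariant under $T$ and the shifts. The estimate (5) passes to the limit and gives absolute continuity of the marginals, as before. This proves part 1.

Since $F(x(n))G(x(0))$ is continuous on $M^{\mathbb N}$, (6) passes to the limit and gives (2). For a finitely supported sequence $(c_j)$, Young's inequality gives
$$\Big|\nabla\sum_jc_jF\circ\sigma_j\Big|\le\|c\|_{\ell^2}|||F|||.$$
Inserting this function in (2) and taking the supremum over $\|c\|_{\ell^2}\le1$ yields (3). Mixing follows, since local functions are dense in $L^2(\mu)$.

Finally, apply (7) to $\bar F=N^{-1}\sum_{j\in\Lambda}F\circ\sigma_j$. It has the same mean as $F$ in every shift invariant measure, and $\sqrt N\,|\nabla\bar F|\le|||F|||$. Letting $L\to\infty$ gives part 3. In particular, the limit point $\mu$ is unique. ∎

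## Appendix 1: Tensor estimates

We use three facts.

(i) If some but not all indices of $A$ are contracted with indices of $B$, then $|AB|\le\|A\|\,|B|$. This is immediate from the definition.

(ii) If $A$ and $B$ have order at least two and are contracted along one index $c$, then $\|AB\|\le\|A\|\,\|B\|$. Indeed, split the free indices into rows $I_A\cup I_B$ and columns $I'_A\cup I'_B$. Some index of $A$ and some index of $B$ lie on opposite sides. After a transposition we may therefore assume that $I_A$ and $I'_B$ are non-empty. Regard $B$ as an operator from $I'_B$ to $(c,I_B)$, and $A$ as an operator from $(I'_A,c)$ to $I_A$. The matrix in question is then $(A\otimes1)(1\otimes B)$.

(iii) $\|A\|\le|A|\le\sqrt N\|A\|$. For a diagonal tensor, $\|A\|$ is the largest modulus of an entry.

Each term in the formulas of Leibniz and Faà di Bruno is a tensor product, or is built by successive contractions along one index. By (i) and (ii), the series of norms for a product or a composition is thus majorized by the product or composition of the series of norms. This proves the first five inequalities in (8). The first remains true if indices of $\varphi$ are contracted with indices of $\chi$, and the fifth also holds for $A$ with values in $\mathbb R^\Lambda$. The last inequality follows from $l\le2^l$.

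We now check (4) for the two kinds of coupling. For $u_i=\sum_jJ_{ij}g(x_j)$, the tensor $D^lu$ is the contraction of $J$ with a diagonal tensor. So $\|D^lu\|\le\|J\|\sup|g^{(l)}|$, and Cauchy's estimate applies.

Next let $u_i=\sum_jg_{i-j}(x_i,x_j)$, with the $g_j$ holomorphic for imaginary parts less than $R_0$. Each term contributes at most $2^l$ entries to $D^lu$, all with indices in $\{i,j\}$. If any one index is fixed, the moduli of the entries therefore sum to at most $2^{l+1}l!\,R_0^{-l}\sum_j\sup|g_j|$. By Schur's test, this bounds $\|D^lu\|$.

## Appendix 2: Proof of Lemma 1

We omit the time index on $T$, $f$ and $u$, and write $O(\varepsilon)$ for a term of norm at most $C_p\varepsilon$. Choose $s_0\le\min(R/4,(\lambda-1)/C_0)$ so small that, in the strip $|\mathrm{Im}\,\eta|<4s_0$, all the local maps satisfy $|f'|\ge\lambda$ and have holomorphic inverses with $|(f^{-1})'|\le1/\lambda$. These inverses map the strip into itself.

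**1. The backward orbit.** By (10), the germ $w(z)=T^{-1}(y+z)-T^{-1}(y)$ solves $w=(DT)^{-1}(z-Q(w))$. Iterating this equation from $w=0$ converges coefficientwise. For $s\le s_0$ it preserves the bound $[\![w]\!]_s\le s$, since $(s+C_0s^2)/\lambda\le s$.

Let $\xi^0(y)=\psi(y),\xi^1(y),\dots,\xi^p(y)=y$ be the orbit ending at $y$. By composition, $[\![\xi^i]\!]_{s_0}\le s_0$.

The matrix $B$ is the product of the $p$ factors $\mathrm{diag}(f'(\xi^i_j))+Du(\xi^i)$. At radius $s_0$, the diagonal part and its inverse have $[\![\cdot]\!]$ norm at most $C$, and $[\![Du(\xi^i)]\!]\le C\varepsilon$. Thus $[\![B]\!]\le C^p$ and
$$B^{\pm1}=\mathrm{diag}(D_j^{\pm1})+O(\varepsilon),\qquad D_j=\prod_{i<p}f'(\xi_j^i).\tag{22}$$
Since $q_j$ is the $jj$ entry of $B^{-1}$, we get $q_j>0$ and part a.

**2. The bound on $\zeta$.** Put $y'=y-te_j$ and $\zeta^0=\psi(y)+a(y)e_j-\psi(y')$. This vector is the part orthogonal to $e_j$ of $\int_0^tB^{-1}(y-t'e_j)e_j\,dt'$. By (22), $[\zeta^0]_{s_0}\le C_p\varepsilon$. Define
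$$\zeta^{i+1}=T(\xi^i(y')+\zeta^i)-\xi^{i+1}(y')=\int_0^1DT(\xi^i(y')+\tau\zeta^i)\,\zeta^i\,d\tau.$$
As long as $[\zeta^i]_{s_0}\le s_0$, (8) gives $[\zeta^{i+1}]_{s_0}\le C[\zeta^i]_{s_0}$. Since $\zeta^p=\zeta$, we obtain $[\zeta]_{s_0}\le C_p\varepsilon$.

**3. Comparison with one site.** Fix the base point $y$. Let $h$ be the composition of the circle maps $f+u_j(\xi^i(y))$, $i=0,\dots,p-1$, and let $\phi=h^{-1}$. In the strip, $|\phi'|\le\lambda^{-p}$, and the chain rule gives $|\phi''/\phi'|\le C$. We claim that, for real $|t|\le k^p$,
$$\psi_j(y+te_j+z)=\phi(y_j+t+z_j)+O(\varepsilon)\tag{23}$$
as germs in $z$, in the norm $[\cdot]_{s_0}$.

The left side is computed by the recursion $\xi^i_j=f^{-1}(\xi_j^{i+1}-u_j(\xi^i))$ along the orbit ending at $y+te_j+z$. The right side is computed by the same recursion, with $u_j(\xi^i)$ replaced by the constant $u_j(\xi^i(y))$. This replacement is an error $O(\varepsilon)$: its constant term is at most $\varepsilon|t|/R$, and the rest has norm at most $C\varepsilon$.

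By step 1, which also applies to a single site, the arguments $\eta,\eta'$ of $f^{-1}$ in the two recursions differ from real constants by germs of norm at most $2s_0$. So the identity
$$f^{-1}(\eta)-f^{-1}(\eta')=(\eta-\eta')\int_0^1(f^{-1})'\big(\eta'+\tau(\eta-\eta')\big)\,d\tau$$
shows that each step multiplies errors by at most $C$. This proves (23).

The bound on $a$ follows from (23), $|\phi'|\le\lambda^{-p}$ and Cauchy's estimate. By part a and (23), at radius $s_0/2$,
$$\Theta=\frac{q_j(y-te_j+z)}{q_j(y+z)}+O(\varepsilon)=\frac{\phi'(y_j-t+z_j)}{\phi'(y_j+z_j)}+O(\varepsilon).$$
The last ratio is bounded by $C$ in the strip. This completes part b.

**4. The bound on $c$.** By (23), $c(y+z,t)=c^0(y_j+z_j)+O(\varepsilon)$, where
$$c^0(\eta)=\sum_{i=0}^{k^p-1}\Big(\beta\big(\phi(\eta+t+i)-\phi(\eta)\big)-\beta\big(\phi(\eta+i)-\phi(\eta)\big)\Big).$$
In the strip, $|c^0|\le Ck^p$. For real $\eta$,
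$$c^0(\eta)=\int_0^t(\mathcal L_h\omega)(\eta+t')\,dt'.$$
Here $\mathcal L_h$ is the Perron-Frobenius operator of $h$, and $\omega$ is the periodic function of mean zero equal to $\frac12-(\xi-\phi(\eta))$ for $0\le\xi-\phi(\eta)<1$.

We need the loss of memory for compositions of expanding maps. This is well known, see [OSY], and we recall the argument. Let $\mathcal L$ be the operator of one factor of $h$. If $\rho$ is a probability density with $|\rho'|\le\alpha\rho$, then $|(\mathcal L\rho)'|\le\alpha'\mathcal L\rho$ with $\alpha'=\alpha/\lambda+C$. Fix $\alpha\ge1$ so large that $\alpha'<\alpha$, and put $b=e^{-\alpha}(1-\alpha'/\alpha)$. Since $\mathcal L\rho\ge e^{-\alpha}$, the probability density $(\mathcal L\rho-b)/(1-b)$ satisfies the same hypothesis as $\rho$. By induction, the images of two such densities under $\mathcal L_h$ differ by at most $2(1-b)^p$ in $L^1$.

A $C^1$ function $\tilde\omega$ of mean zero is $2\sup|\tilde\omega'|$ times a difference of two such densities. Mollifying $\omega$ at scale $(1-b)^{p/2}$ therefore gives $\|\mathcal L_h\omega\|_1\le C(1-b)^{p/2}$. The same bound holds for $|c^0|$ on the real axis.

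By the three lines theorem there are $\theta_1<1$ and $s_1\le s_0/2$, independent of $p$, such that $|c^0|\le C\theta_1^p$ for $|\mathrm{Im}\,\eta|\le2s_1$. Cauchy's estimate gives part c. ∎
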